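\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ua}{\underline{a}}

\newtheorem{ppar}{}[section]
\newtheorem{lem}[ppar]{Lemma}
\newtheorem{theo}[ppar]{Theorem}
\newtheorem{prop}[ppar]{Proposition}
\newtheorem{corr}[ppar]{Corollary}
\newenvironment{ssec}{\begin{ppar}\rm}{\end{ppar}}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}

\begin{document}

\begin{center}\large
{\bf A short proof of the relation between quantum invariants\\
of 3-manifolds and of 2-complexes}\\
\normalsize\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bobtcheva and Quinn showed that the Reshetikhin-Turaev-Walker invariant of the
boundary of a 4-dimensional thickening of a 2-complex has a normalization which
lies in $Z_{(p)}[v]$ and reduces mod $p$ to Quinn's invariant of the complex.
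We give a short proof. The normalization is defined from the boundary and the
homology of the thickening, so there are no handle moves to check. Its
integrality and its reduction are both read from one state sum. This needs only
a lift to $Z_{(p)}[v]$ of the projection onto the trivial summand, obtained by
inverting a matrix congruent to the identity. No semisimple category over
$Z_{(p)}[v]$ has to be constructed.
\end{abstract}

\section{Introduction.}

A simple Lie algebra and a prime $p$ give rise to two topological invariants.
The quantum group at a $p^{th}$ root of unity yields the ``RTW'' invariant of
closed 3-manifolds, due to Reshetikhin-Turaev \cite{RT} and Walker \cite{W} and
treated fully in \cite{T}. The mod $p$ representations yield the symmetric
category of Gelfand-Kazhdan \cite{GK}. From this Quinn \cite{Q} built an
invariant of 2-complexes as a test for the Andrews-Curtis conjecture. Bobtcheva
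\cite{B} gave a closed formula for it, and it is known as the Q-invariant.

Bobtcheva and Quinn \cite{BQ1} linked the two through 4-dimensional thickenings,
and our purpose is to simplify the proof of their theorem. Fix a simple Lie
algebra, a prime $p$ greater than its Coxeter number $h$, and a primitive
$p^{th}$ root of unity $v$. We use the nondegenerate (class-0) categories
attached to these data.\footnote{The bound is given in \cite{BQ1} as the dual
Coxeter number. For simply laced algebras this is $h$. For the others the
fundamental alcove contains no weight unless $p>h$, and this inequality is part
of the definition of the Gelfand-Kazhdan category, see \cite[2.7]{B}.}

\begin{theo}\label{thm}
To each 4-dimensional thickening $W$ of a 2-complex $P$ one can assign an
element $\hat Z(W)$ of $Z_{(p)}[v]$ with the following properties.
\begin{itemize}
\item[(a)] It depends only on the oriented diffeomorphism type of $W$. In
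particular, deformations through thickenings do not change it.
\item[(b)] Multiplied by an explicit nonzero element of $Q[v]$, determined by
the homology and intersection form of $W$, it becomes the RTW invariant of
$\partial W$.
\item[(c)] Its image in $Z/pZ$ is the Q-invariant of $P$.
\end{itemize}
\end{theo}

The element $\hat Z(W)$ is the same as in \cite{BQ1}. It is defined in
\ref{def}, and the theorem is proved in \ref{mainproof}.

The argument of \cite{BQ1} starts by building a semisimple tortile category over
$Z_{(p)}[v]$ and showing that its reduction is symmetric. A normalized link
invariant is then checked against the handle moves, using Walker's sliding and
encircling properties. For (c), $W$ is compared with a standard thickening by
crossing changes, and the moves of 2-complexes are lifted to thickenings. The
later paper \cite{BQ2} uses ideas of Kerler to construct an invariant of
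thickenings from an arbitrary tortile category, and passes to 2-complexes by a
change of ring. A version for Hopf algebras is in \cite{BM}. In that generality
there need not be a 3-manifold invariant, so invariance requires its own proof.

Two observations remove all of these steps except the encircling property, which
we prove in a few lines. First, (b) can serve as the definition. This makes (a)
automatic, and the only invariance theorems involved are the ones needed to
state (b) and (c). Second, what remains concerns a single morphism, the
projection onto the trivial summand. Once it is lifted to the ordinary category
of modules over $Z_{(p)}[v]$, one diagram computes $\hat Z(W)$ over $Q[v]$ and
the Q-invariant over $Z/pZ$. Semisimple quotients are therefore needed only over
these two fields, where they are classical. (For the work involved in forming
them over rings of integers see \cite{C}.)

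The ingredients have precedents. Putting a projection in place of each 1-handle
is the idea behind the integrality argument in \cite{BQ1}, and related arguments
appear in \cite{MW, Le}. That a 4-dimensional invariant from a modular category
reduces to boundary and homological data is familiar from \cite{Ro, BM}. Our
lifting is a case of the usual lifting of idempotents over a local ring. The
contribution here is to combine these so that nothing else is required.

The definition also makes the following consequence plain.

\begin{corr}\label{corra}
The Q-invariant of $P$ is determined by the oriented boundary, the Euler
characteristic and the signature of any thickening $W$. If $P$ has the rational
homology of a point, it is the mod $p$ reduction of the RTW invariant of
$\partial W$.
\end{corr}

In section 4 we check the normalizations by evaluating on surfaces.

\section{Preliminaries and notations}

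\begin{ssec}\label{notation}
Put $R=Z_{(p)}[v]$, $K=Q[v]$ and $k=Z/pZ$. The ring $R$ is a discrete valuation
ring with fraction field $K$ and residue field $k$. The reduction
$\phi_p:R\to k$ sends $v$ to 1.

In a tortile (ribbon) category we write $\1$ for the unit, $AB$ for the product,
$A^*$ for the dual, $r_A$ for the rank and $\theta_A$ for the twist. A
{\em diagram} consists of framed oriented strands labeled by objects and boxes
labeled by morphisms. It determines a morphism, which is unchanged by isotopy
and respected by tortile functors \cite{Sh}, \cite[Ch.~I]{T}. Labels on closed
strands are extended linearly to combinations of objects.

In a semisimple category over a field we always assume that simple objects,
$\1$ among them, have only scalar endomorphisms. Call $u_1,\dots,u_d:\1\to B$
and $u^1,\dots,u^d:B\to\1$ {\em dual bases} if $u^iu_j=\delta_{ij}$ and
$d=\dim hom(\1,B)$. For any dual bases
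$$\pi_B=\sum_i u_iu^i$$
is the projection of $B$ onto the sum of its trivial summands. It is natural in
$B$.
\end{ssec}

\begin{ssec}\label{hyp}
The proof uses an $R$-linear tortile category $\T$ with $hom(\1,\1)=R$, a finite
set $S$ of its objects containing $\1$, and two $R$-linear tortile functors
$$\A\longleftarrow\T\longrightarrow\G .$$
Here $\A$ is semisimple over $K$ and $\G$ is semisimple over $k$, and in each of
them $S$ gives one representative of every class of simple objects. The category
$\T$ need not be semisimple. We denote an object of $\T$ and its two images by
the same letter, and assume:
\begin{itemize}
\item[(a)] $\A$ is modular, that is, the matrix $(s_{ab})_{a,b\in S}$ of values
of the Hopf link is invertible. $\G$ is symmetric and its twists are identities.
\item[(b)] For $B$ in $\T$, all morphisms $\1\to B$ and $B\to\1$ of $\G$ come
from $\T$.
\item[(c)] For $B$ in $\T$, $\dim_K hom_{\A}(\1,B)=\dim_k hom_{\G}(\1,B)$.
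\end{itemize}

This includes the abstract setting of \cite{BQ1}, a semisimple tortile category
over $R$ which is modular over $K$ and whose twists on simple objects are powers
of $v$. Take it as $\T$ and let $\A$ and $\G$ be its two base changes. Then (b)
and (c) are immediate. The twists of $\G$ are identities, so the double
braiding $\theta_{AB}(\theta_A\otimes\theta_B)^{-1}$ is the identity too.
\end{ssec}

\begin{ssec}\label{lie}
For the Lie family we can take $\T$ to be a category of modules, with no
quotient. Let $Y$ be the root lattice and $\rho$ half the sum of the positive
roots. Let $S$ consist of the Weyl modules over $R$, for Lusztig's divided power
algebra, whose highest weights $a\in Y$ satisfy
$\langle a+\rho,\alpha^\vee\rangle<p$ for all positive roots $\alpha$. These
modules are free over $R$. Let $\T$ be the full category of modules generated
from them by products and duals. It is tortile \cite[Ch.~32]{L}, and since the
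weights lie in $Y$ no fractional powers of $v$ occur. At $v=1$ the braiding
becomes the transposition and the twist becomes the identity.

For $B$ in $\T$, the module $B_K=B\otimes_RK$ represents the quantum group at a
$p^{th}$ root of unity, and $B_k=B\otimes_Rk$ represents the Chevalley group
\cite{APW}. Let $c_\lambda$ be the coefficient of the Weyl character of highest
weight $\lambda$ in the character of $B$. The following are standard for both
$F=K$ and $F=k$.
\begin{itemize}
\item[(i)] $B_F$ is a tilting module. The tilting modules with weights in $Y$,
modulo negligible morphisms, form a semisimple tortile category with simple
objects $S$ \cite{A, AP, GK, GM}. For $F=K$ this is $\A$, and for $F=k$ it is
the Gelfand-Kazhdan category $\G$.
\item[(ii)] The invariant vectors of $B_F$ form a space of dimension $c_0$, as
in any module with a good filtration \cite[II.4.16]{J}, \cite{AP}.
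\item[(iii)] The number of trivial direct summands of $B_F$, which is
$\dim hom(\1,B)$ in the quotient category, equals
$\sum_\omega\mathrm{sign}(\omega)\,c_{\omega(\rho)-\rho}$. The sum is over the
elements $\omega$ of the affine Weyl group (with translations $pY$) for which
$\omega(\rho)-\rho$ is dominant \cite{AP}. The two cases are stated together in
\cite[Corollary 7.10]{AHR} and the remark after it.
\end{itemize}

The numbers in (ii) and (iii) do not depend on $F$. Thus (iii) gives
\ref{hyp}(c). The invariant vectors of $B$ form a saturated $R$-submodule, of
rank $c_0$ by (ii) for $K$. Its reduction is a $c_0$-dimensional space of
invariants of $B_k$, and by (ii) for $k$ this is all of them. Applied to $B$ and
$B^*$, this gives \ref{hyp}(b).

The modularity of $\A$ is in \cite{Le}. The reason for it is that $(s_{ab})$ is,
up to a nonzero factor, the Fourier matrix $(v^{2(x,y)})$ on $(\rho+Y)/pY$
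restricted to functions antisymmetric under the Weyl group. The Fourier matrix
is invertible because a prime $p>h$ is odd and does not divide the discriminant
of $Y$.

From here on only \ref{hyp} is used.
\end{ssec}

\begin{lem}\label{lift}
Every object $B$ of $\T$ has an endomorphism $e_B$ whose image is $\pi_B$ both
in $\A$ and in $\G$.
\end{lem}

\begin{pf}
Choose dual bases in $\G$ and lift them, by \ref{hyp}(b), to morphisms $u_i,u^i$
of $\T$. The matrix $M=(u^iu_j)$ reduces to the identity, so it is invertible
over the local ring $R$. Replace $u^i$ by $\sum_j(M^{-1})_{ij}u^j$. This does
not change the images in $\G$, and now $u^iu_j=\delta_{ij}$ holds in $\T$. It
therefore holds in $\A$, where by \ref{hyp}(c) the number of the $u_i$ is again
$\dim hom(\1,B)$. So we have dual bases in both categories, and
$e_B=\sum_iu_iu^i$ is as required.
\end{pf}

Put $U=\sum_{a\in S}r_aa$ and $X^2=\sum_{a\in S}r_a^2$. The next lemma is the
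encircling property \cite{W}, with its usual proof by characters.

\begin{lem}\label{circle}
In $\A$, a 0-framed circle labeled $U$ around a strand labeled $B$ gives the
morphism $X^2\pi_B$.
\end{lem}

\begin{pf}
Both morphisms are natural in $B$, so we may take $B=b$ simple. A circle labeled
$A$ acts on $b$ by a scalar $\mu_b(A)$, which is additive and multiplicative in
$A$. We have $\mu_\1(U)=X^2$, and must show $\mu_b(U)=0$ for $b\ne\1$.

For $a,c\in S$ the coefficient of $c$ in $aU$ is
$$\sum_{d\in S}r_d\dim hom(c,ad)=\sum_{d\in S}r_d\dim hom(a^*c,d)=r_ar_c .$$
Hence $aU=r_aU$, and $(\mu_b(a)-r_a)\,\mu_b(U)=0$. The columns
$s_{ab}=r_b\mu_b(a)$ and $s_{a\1}=r_a$ of an invertible matrix are not
proportional, so $\mu_b(a)\ne r_a$ for some $a$. Thus $\mu_b(U)=0$.
\end{pf}

\section{Proof of the Main Result.}

\begin{ssec}\label{rtw}{\bf RTW invariants}\quad
For a framed link $L$ let $Z(L)\in K$ be its value in $\A$ with all components
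labeled $U$. Let $C_\pm$ be the value of the unknot with framing $\pm1$, and
$\sigma_\pm$ the numbers of positive and negative eigenvalues of the linking
matrix of $L$. By \cite{RT, W}, \cite[Ch.~II]{T}, the $C_\pm$ are nonzero and
$$\tau(M)=C_+^{-\sigma_+}C_-^{-\sigma_-}Z(L)\in K$$
depends only on the oriented 3-manifold $M$ obtained by surgery on $L$. This is
the RTW invariant. The version written in \cite{BQ1} is
$X^{-\beta_1(M)}\tau(M)$, where $\beta_1$ is the first Betti number and $X$ is a
square root of $X^2$. The extra factor makes no difference to what follows.

The 0-framed Hopf link and the empty link both present $S^3$, so the Hopf link
has value $C_+C_-$. By \ref{circle} it also has value $X^2$. Hence
\begin{equation}\label{cc}
C_+C_-=X^2 .
\end{equation}
\end{ssec}

\begin{ssec}\label{qinv}{\bf The Q-invariant}\quad
Let $P=\langle x_1,\dots,x_n\mid w_1,\dots,w_m\rangle$ be a presentation, and
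let $\ua=(a_1,\dots,a_m)\in S^m$. Draw a box for each generator. For each
relation $w_j$ draw a closed strand labeled $a_j$ which spells out $w_j$, going
up through the $i^{th}$ box for a letter $x_i$ and down through it for
$x_i^{-1}$. The strands through the $i^{th}$ box form a product $B_i$ of $a_j$'s
and $a_j^*$'s. Label that box $\pi_{B_i}$, and let $\langle P,\ua\rangle\in k$
be the value of the diagram in $\G$. Crossings and framings have no effect in
$\G$, and $\pi$ is natural, so any drawing gives the same value. The Q-invariant
is
\begin{equation}\label{q}
Z_Q(P)=\sum_{\ua\in S^m}r_{a_1}\cdots r_{a_m}\,\langle P,\ua\rangle .
\end{equation}
This is the definition of \cite{B} in diagram form: writing
$\pi=\sum u_iu^i$ turns each box into a partial trace over the trivial summand.
It is shown there to be invariant under the Andrews-Curtis moves and to agree
with the invariant of \cite{Q}. For a connected 2-complex one uses the
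presentation obtained by collapsing a maximal tree.
\end{ssec}

\begin{ssec}\label{def}{\bf 4-thickening invariants}\quad
A thickening of $P$ is an oriented 4-dimensional handlebody $W$ with handles of
index at most 2 and spine $P$. We take $W$ connected; in general one multiplies
over components. Let $\beta_1$ be the first Betti number of $W$, and $\beta_\pm$
the numbers of positive and negative eigenvalues of its intersection form.
Define
\begin{equation}\label{zhat}
\hat Z(W)=C_+^{\beta_+-\beta_1}\,C_-^{\beta_--\beta_1}\,\tau(\partial W)\in K .
\end{equation}

To compute this, cancel the extra 0-handles against a maximal tree of 1-handles.
Then $W$ is described by a framed link $L$ \cite[5.4]{GS}. The 1-handles form a
0-framed unlink of $n$ dotted circles, bounding disjoint disks. The 2-handles
form $m$ undotted components, whose passages through the disks spell out the
relations of $P$. Surgery on all of $L$ gives $\partial W$.
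\end{ssec}

\begin{prop}\label{count}
For such a link $\sigma_\pm-n=\beta_\pm-\beta_1$. Consequently
$\hat Z(W)=X^{-2n}Z(L)$.
\end{prop}

\begin{pf}
With the dotted components first, the linking matrix is
$\left(\begin{smallmatrix}0&D\\D^t&N\end{smallmatrix}\right)$, where $D$ is the
boundary map from 2-cells to 1-cells. If $s$ is the rank of $D$ then
$\beta_1=n-s$ and $H_2(W;Q)=\ker D$. Now $W$ is obtained by carving disks out of
the handlebody defined by the undotted components alone, so its intersection
form is the restriction of $N$ to $\ker D$.

Change bases over $Q$ so that
$D=\left(\begin{smallmatrix}I_s&0\\0&0\end{smallmatrix}\right)$. Adding
multiples of the first $s$ dotted basis vectors to the undotted ones clears the
first $s$ rows and columns of $N$ and changes nothing else. The linking matrix
is now the sum of $s$ hyperbolic planes, a zero matrix, and the intersection
form. So $\sigma_\pm=s+\beta_\pm$, which is the first claim. Substituting in
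(\ref{zhat}) gives $\hat Z(W)=(C_+C_-)^{-n}Z(L)$, and (\ref{cc}) gives the
second.
\end{pf}

\begin{ssec}\label{mainproof}{\bf Proof of \ref{thm}}\quad
Properties (a) and (b) hold by the definition (\ref{zhat}). It remains to show
that $\hat Z(W)$ lies in $R$ and reduces to $Z_Q(P)$.

Isotope $L$ so that each dotted component is a small circle around a bunch of
vertical strands. Label the undotted components by $\ua\in S^m$, and let $B_i$
be the product of the labels, dualized on downward strands, in the $i^{th}$
bunch. Erase the $i^{th}$ dotted circle and put in its place a box labeled by
the morphism $e_{B_i}$ of \ref{lift}. This is a closed diagram in $\T$, so it
has a value $\langle L,\ua\rangle\in R$. We evaluate it through each of the two
functors.

In $\A$ the boxes become $\pi_{B_i}$. By \ref{circle} a dotted circle labeled
$U$ is $X^2$ times such a box. Expanding $U$ on the undotted components and
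using \ref{count}, we get
\begin{equation}\label{sum}
\hat Z(W)=X^{-2n}Z(L)=\sum_{\ua\in S^m}r_{a_1}\cdots r_{a_m}\,
\langle L,\ua\rangle .
\end{equation}
Every term is in $R$, so $\hat Z(W)\in R$.

In $\G$ the boxes again become $\pi_{B_i}$, and the strands spell out the
relations of $P$. This is one of the drawings allowed in \ref{qinv}, so
$\phi_p\langle L,\ua\rangle=\langle P,\ua\rangle$. Hence $\phi_p$ takes
(\ref{sum}) to (\ref{q}), term by term. This proves (c).\hfill$\Box$
\end{ssec}

\begin{ssec}{\bf Proof of \ref{corra}}\quad
The linking matrix has size $n+m$ and nullity $\beta_1(\partial W)$, and
$\chi(W)=1-n+m$. So \ref{count} gives
$$2(\beta_\pm-\beta_1)=\chi(W)-1-\beta_1(\partial W)\pm\mathrm{sign}(W).$$
The first statement follows from (\ref{zhat}) and \ref{thm}(c). If $P$ has the
rational homology of a point then $\beta_1=\beta_\pm=0$, and
$\hat Z(W)=\tau(\partial W)$.\hfill$\Box$
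\end{ssec}

\section{Evaluation of the invariant on surfaces.}

\begin{ssec}
Let $\Sigma$ be the closed oriented surface of genus $g$, and
$W=\Sigma\times D^2$. The link for $W$ is the 0-framed boundary of a standard
disk with $2g$ bands, together with a dotted circle around each band. If the
boundary is labeled $a$, each box carries $aa^*$. The projection $\pi_{aa^*}$ is
$r_a^{-1}$ times a cap followed by a cup, so it cuts the band. What is left is a
0-framed unknot, of value $r_a$, and (\ref{sum}) gives
$$\hat Z(\Sigma\times D^2)=\sum_{a\in S}r_a^{\,2-2g}.$$

Here $\beta_\pm=0$ and $\beta_1=2g$. Thus (\ref{zhat}) says that
$\tau(\Sigma\times S^1)=X^{4g}\sum_ar_a^{2-2g}$, which is Verlinde's formula in
this normalization. Reducing mod $p$ instead, we find that the Q-invariant is
$\phi_p(X^2)$ for the sphere and $|S|$ for the torus. These are the values
obtained in \cite{BQ1}.
\end{ssec}

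\end{document}
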